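\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IT}{\mathbb T}
\newcommand{\ID}{\mathbb D}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\one}{\mathds 1}
\newcommand{\au}{\underline a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
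\newcommand{\fS}{\mathfrak S}
\newcommand{\sg}{\mathsf g}
\newcommand{\sh}{\mathsf h}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Rank}{Rank}

\title{Real spectra force hidden symmetries in non-self-adjoint graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laplacians with arbitrary boundary conditions $A\underline\psi+B\underline\psi'=0$ are considered on compact metric graphs. It is shown that similarity to a self-adjoint operator is either an accident of the geometry or the consequence of one algebraic identity, a polynomial version of the self-adjointness condition $AB^*=BA^*$. If the identity holds, then for all edge lengths and magnetic fluxes the Laplacian is similar to the direct sum of a matrix and a self-adjoint operator, and the metric operator is given by a closed formula. Otherwise such a similarity, uniform in the fluxes, exists only for a meagre set of lengths. For regular irreducible boundary conditions the identity is already forced by the reality of the spectrum. For rationally independent lengths, the Schr\"odinger equation is well-posed for all fluxes if and only if constant edge weights make the principal part of the boundary conditions self-adjoint. On trees with local boundary conditions the fluxes can be omitted from all statements, and on no graph with a cycle is this possible.
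\end{abstract}

\maketitle

\section{Introduction}

A Laplacian on a metric graph acts on each edge as $-d^2/dx^2$. The edges interact only through boundary conditions $A\underline\psi+B\underline\psi'=0$ on the vectors of boundary values and inward derivatives. If $(A,B)$ has maximal rank, then the resulting operator $-\Delta(A,B)$ is self-adjoint precisely when
\begin{equation}\label{eq:KS}
AB^*=BA^*,
\end{equation}
see Kostrykin and Schrader \cite{KS}. Quantum mechanics needs less than this. It suffices that the Hamiltonian is \emph{quasi-self-adjoint}, that is, similar to a self-adjoint operator \cite{SGH}, and one would like to know what replaces \eqref{eq:KS} in this wider setting.

Hussein \cite{Hus} classified the boundary conditions for which the heat and wave equations are well-posed on an arbitrary finite graph. He also classified those which give quasi-self-adjoint operators on a star of half-lines. The second classification breaks down in the presence of edges of finite length, and the examples in \cite[Subsection 5.1]{Hus} show that the geometry can both create and destroy similarity. The aim here is to determine, for compact graphs, all boundary conditions for which a real spectrum, quasi-self-adjointness, or a well-posed Schr\"odinger equation is more than a geometric coincidence.

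\subsection{Accidental and structural similarity}
Join two intervals of lengths $a_1,a_2$ by the $\mathcal{PT}$-symmetric point interaction
\begin{equation}\label{eq:PT}
\psi_1(0)=e^{i\tau}\psi_2(0),\qquad \psi_1'(0)=-e^{-i\tau}\psi_2'(0),\qquad 0<\tau<\pi/2,
\end{equation}
and impose Dirichlet conditions at the outer ends. For $a_1=a_2$ a linear change of $(\psi_1,\psi_2)$ splits the problem into two self-adjoint ones, cf.\ \cite[Section 6]{HKS}. This is an accident: for irrational $a_1/a_2$ not even the Schr\"odinger equation is well-posed, see Example~\ref{ex:PT}. In contrast, the condition $\psi'+i\alpha\psi=0$ at both ends of an interval, with $\alpha\in\IR$, gives a real spectrum for every length \cite{KBZ}. It turns out that such structural behaviour always has the same cause.

\subsection{A polynomial Kostrykin--Schrader condition}
Assign a real polynomial $w_j$ to each edge $j$. Let $W(k)$ be the diagonal matrix with the entry $w_j(k)$ at the initial point and $w_j(-k)$ at the terminal point of this edge. The family $w=(w_j)$ is called a \emph{hidden symmetry} if the $w_j$ have a common even degree and positive leading coefficients, and
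\begin{equation}\label{eq:HS}
(A+ikB)\,W(k)\,(A^*-ikB^*)\quad\text{is an even function of }k.
\end{equation}
This equation is linear in $w$, it does not involve the edge lengths, and for $w_j=1$ it is \eqref{eq:KS}. It expresses that the edgewise differential operator $w_j(-i\,d/dx)$ intertwines the Laplacian with its adjoint.

The geometry of a graph is understood here to consist of its edge lengths and its magnetic fluxes. On a tree with local boundary conditions the fluxes can be gauged away, and then they may be ignored in what follows. The main results are these.
\begin{enumerate}[(1)]
\item If there is a hidden symmetry, then in every geometry the Laplacian is similar to the direct sum of a matrix and a self-adjoint operator, with an explicit metric operator. If there is none, then such a similarity, uniform in the fluxes, holds only for a meagre set of lengths (Theorem~\ref{thm:sim}).
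\item For regular irreducible boundary conditions, reality of the spectrum on an arbitrarily small open set of lengths, for all fluxes, already forces a hidden symmetry (Theorem~\ref{thm:real}). A spectral property in a few geometries thus implies the similarity in (1), and a Riesz basis of root vectors, in all of them. The regular boundary conditions with non-negative spectrum in every geometry are characterized exactly (Theorem~\ref{thm:pos}).
\item For a single rationally independent length vector, the Schr\"odinger equation is well-posed for all fluxes if and only if the Laplacian is associated with a sectorial form after the edges have been given constant weights (Theorem~\ref{thm:group}).
\end{enumerate}
On any graph with a cycle these statements become false if the flux is kept fixed, see Example~\ref{ex:cycle}. What remains true at fixed flux is a zero--one law for the reality of the spectrum, Proposition~\ref{prop:freeze}. The exceptional length vectors in (1) are not classified here, and external edges are not considered.

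\subsection{Related results}
General criteria for quasi-self-adjointness, such as those in \cite{Nab,Mal}, are integral estimates for the resolvent. Explicit answers have been obtained for particular models. Closed formulae for the metric operator of $\mathcal{PT}$-symmetric Robin conditions on an interval are due to Krej\v ci\v r\'ik, B\'ila and Znojil \cite{KBZ} and to Krej\v ci\v r\'ik, Siegl and \v Zelezn\'y \cite{KSZ}. These models are the prototype for \eqref{eq:HS}. Compact stars are treated in \cite{Zno,RR}, and similarity transforms for edges of equal length in \cite{HKS}. Kurasov and Majidzadeh Garjani \cite{KM} asked whether a symmetry of the spectrum must come from a symmetry of the quantum graph, and they answered this for equilateral stars with Robin conditions. Statement (2) is an answer of this kind in which the symmetry is a differential operator.

The proofs view the secular determinant as a polynomial on a torus, as in \cite{BG}. For constant scattering matrices, the link between real zeros and Lee--Yang polynomials is known from \cite{KuS,ACV}. The underlying fact on a single matrix, Proposition~\ref{prop:rigid}(a), is also essentially known \cite{SH,AV,AA}. The difficulty here is that the scattering matrix depends on the energy, so that a defect of unitarity may decay like any power of $k$ and is invisible in the high-energy limit. This is overcome by a family of analytic discs, in the spirit of Hartogs' continuity principle, which freezes the energy at a finite value.

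\subsection{Structure and outline}
Section~\ref{sec:lap} fixes the setting. Section~\ref{sec:hs} contains the algebraic theory of hidden symmetries. Real spectra, similarity and $C_0$-groups are treated in Sections~\ref{sec:real}, \ref{sec:sim} and \ref{sec:group}, respectively.

\section{Laplacians on compact metric graphs}\label{sec:lap}

\subsection{Boundary conditions and fluxes}
Let $\cG$ be a finite graph with edges $j\in\cI=\{1,\dots,n\}$, where loops and multiple edges are allowed. Given $\au\in(0,\infty)^n$, the edge $j$ is identified with $[0,a_j]$, and $a_{\min}=\min_j a_j$. The space $L^2$ and the Sobolev spaces $H^s$ are defined edgewise. Put $d=2n$ and $\cK=\IC^n\oplus\IC^n$, so that the coordinates of $\cK$ correspond to the endpoints of the edges. For $\psi\in H^2$ let
\[
\underline\psi=\big((\psi_j(0))_j,(\psi_j(a_j))_j\big),\qquad
\underline\psi'=\big((\psi_j'(0))_j,(-\psi_j'(a_j))_j\big),\qquad [\psi]=(\underline\psi,\underline\psi')\in\cK^2 .
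\]
Throughout, $A,B\in\IC^{d\times d}$ satisfy $\Rank(A,B)=d$. The operator $-\Delta(A,B)$ acts as $\psi\mapsto-\psi''$ on those $\psi\in H^2$ for which $[\psi]\in\cM:=\Ker(A,B)$. Pairs $A,B$ with the same $\cM$ are called equivalent. The operator $-\Delta(A,B)-\lambda$ is Fredholm of index zero, so the spectrum consists of eigenvalues. By Green's formula the adjoint belongs to the subspace
\[
\cM_{ad}=\{(B^*y,-A^*y):y\in\cK\}.
\]
The boundary conditions are \emph{local} if $\cM$ is a direct sum of subspaces each of which involves only the endpoints at one vertex.

Functions and products of vectors in $\IC^n$ are taken componentwise. The unit circle and the open unit disc are denoted by $\IT$ and $\ID$, and $\cD$ is the group of diagonal unitary matrices. For a vector of \emph{fluxes} $\phi\in[0,2\pi]^n$ set
\[
E_\phi=\diag(1,e^{i\phi}),\qquad H_{\au,\phi}=-\Delta(AE_\phi,BE_\phi).
\]
This is unitarily equivalent to the magnetic Laplacian $-(d/dx-i\phi_j/a_j)^2$ with the boundary conditions $A,B$.

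\begin{lemma}[Fluxes on trees]\label{lem:tree}
If $\cG$ has no cycles and the boundary conditions are local, then $H_{\au,\phi}$ is unitarily equivalent to $H_{\au,0}=-\Delta(A,B)$.
\end{lemma}
\begin{proof}
There are real numbers $\vartheta_v$ such that $\phi_j=\vartheta_{v'}-\vartheta_v$ whenever the edge $j$ leads from $v$ to $v'$. Multiply $\psi_j$ by $e^{i\vartheta_v}$, where $v$ is the initial vertex of $j$. Together with $E_\phi$, this multiplies all boundary data at any one vertex by a common factor, which preserves $\cM$.
\end{proof}

\subsection{Cayley transforms and the secular equation}
Following \cite{HKS,Hus}, the boundary conditions are \emph{regular} if $\det(A+ikB)\not\equiv0$. Then the Cayley transform
\[
\fS(k)=-(A+ikB)^{-1}(A-ikB)
\]
is rational, and $\fS(-k)=\fS(k)^{-1}$. They are \emph{quasi-sectorial} if in addition $\fS$ is bounded at infinity. By the quasi-Weierstrass normal form, see \cite[Proposition 3.4 and Lemma 3.7]{Hus}, this means that they are equivalent to
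\begin{equation}\label{eq:qs}
A=L+\one-\Pi,\qquad B=\Pi,\qquad\text{with }\ \Pi^2=\Pi,\quad L=\Pi L\Pi,
\end{equation}
and then $\fS(\infty)=2\Pi-\one$.

Let $J$ interchange the two summands of $\cK$. For regular boundary conditions define
\[
U(k)=\fS(k)J,\qquad Z(z,\phi)=\diag(ze^{i\phi},ze^{-i\phi}),\qquad N_{\au,\phi}(k)=\one-U(k)Z(e^{ik\au},\phi).
\]
Every element of $\cD$ has the form $Z(z,\phi)$ with $z\in\IT^n$, and
\begin{equation}\label{eq:refl}
U(-k)=JU(k)^{-1}J .
\end{equation}
For $k\ne0$ the solutions of $-\psi''=k^2\psi$ are the functions $(\Psi_ku)_j=\alpha_je^{ikx}+\beta_je^{ik(a_j-x)}$ with $u=(\alpha,\beta)\in\cK$. One has $[\Psi_ku]=(u+Tu,ik(u-Tu))$, where $T=JZ(e^{ik\au},0)$, and $E_\phi TE_\phi^{-1}=JZ(e^{ik\au},\phi)$. Hence, if $k\neq0$ and $A+ikB$ is invertible, then
\begin{equation}\label{eq:sec}
k^2\in\sigma(H_{\au,\phi})\iff\det N_{\au,\phi}(k)=0 .
\end{equation}

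\subsection{Irreducible components}
A square matrix is \emph{irreducible} if it leaves no non-trivial coordinate subspace invariant. It is \emph{completely reducible} if the complement of each invariant coordinate subspace is invariant, that is, if after a permutation it is a direct sum of irreducible matrices. For the function $U(\cdot)$ these notions refer to \emph{generic} $k$. This means that $A\pm ikB$ are invertible and that only the identically vanishing entries of $U(\cdot)$ vanish at $k$.

Regular boundary conditions can be normalized by $A+ik_0B=\one$ for some $k_0\ne0$. Then every $\fS(k)$ is a function of $B$, and $\fS(k_0)=2ik_0B-\one$. A set $\cJ\subset\cI$ of edges is \emph{invariant} if the coordinate subspace $\cK_\cJ$ of its endpoints is invariant under $B$, or equivalently under all $\fS(k)$. The boundary conditions are \emph{irreducible} if only $\emptyset$ and $\cI$ are invariant. In general, a maximal chain of invariant sets brings $A$, $B$ and $U(k)$ to block triangular form. The diagonal blocks of $A,B$ are regular irreducible boundary conditions on subgraphs, called the \emph{irreducible components}.

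\begin{lemma}\label{lem:irr}
For regular irreducible boundary conditions $U(\cdot)$ is completely reducible.
\end{lemma}
\begin{proof}
Let $X$ be a non-trivial coordinate subspace which is invariant under $U(\cdot)$. By \eqref{eq:refl}, $JX$ is invariant too. So $X\cap JX$ and $X+JX$ are invariant under $J$ and $\fS(\cdot)$, and they come from invariant sets of edges. Therefore they are $\{0\}$ and $\cK$, and $JX$ is the complement of $X$.
\end{proof}

\section{Hidden symmetries}\label{sec:hs}

\subsection{Polynomial weights}
\begin{definition}[Hidden symmetry]
Let $w=(w_1,\dots,w_n)$ be real polynomials and $W(k)=\diag(w(k),w(-k))$. One says that $w$ \emph{balances} $A,B$ if \eqref{eq:HS} holds. If moreover all $w_j$ have the same even degree and positive leading coefficients, then $w$ is a \emph{hidden symmetry} of $A,B$.
\end{definition}

These notions are unchanged when $A,B$ are replaced by an equivalent pair or by $AE_\phi,BE_\phi$. Write $w_j(\xi)=g_j(\xi^2)+\xi h_j(\xi^2)$, and put $\sg=\diag(g,g)$ and $\sh=\diag(h,-h)$. Then $W(k)=\sg(k^2)+k\sh(k^2)$, and computing the odd part shows that \eqref{eq:HS} is the identity
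\begin{equation}\label{eq:HS2}
i\big(A\sg(\lambda)B^*-B\sg(\lambda)A^*\big)=A\sh(\lambda)A^*+\lambda B\sh(\lambda)B^*,\qquad\lambda\in\IC .
\end{equation}
Define a polynomial with values in the operators on $\cK^2$ by
\[
\cW(\lambda)=\sum_l\cW_l\lambda^l=\begin{bmatrix}\sg(\lambda)&-i\sh(\lambda)\\ i\lambda\sh(\lambda)&\sg(\lambda)\end{bmatrix}.
\]
Let $D=-i\,d/dx$, and let $w(D)$ act as $w_j(D)$ on the edge $j$. If all $w_j$ have degree at most $2m$, then direct differentiation gives
\begin{equation}\label{eq:trace}
[w(D)\psi]=\sum_{l=0}^m\cW_l\,[D^{2l}\psi],\qquad\psi\in H^{2m+2}.
\end{equation}

\begin{lemma}[Basic properties]\label{lem:basic}\leavevmode
\begin{enumerate}[(a)]
\item The family $w$ balances $A,B$ if and only if $\cW_l\cM_{ad}\subset\cM$ for all $l$. For regular boundary conditions this is also equivalent to
\begin{equation}\label{eq:UWU}
U(k)W(k)U(k)^*=W(k)
\end{equation}
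for infinitely many, and then for all, generic real $k$.
\item Boundary conditions with a hidden symmetry are quasi-sectorial.
\item Let $w$ balance $A,B$, and let each $w_j$ have even degree and a positive leading coefficient. Then $(\xi^{2m_j}w_j(\xi))_j$ is a hidden symmetry for suitable integers $m_j\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The equation $(A,B)\cW(\lambda)(B^*y,-A^*y)=0$ for all $y$ is \eqref{eq:HS2}. For real $k$, condition \eqref{eq:HS} reads
\begin{equation}\label{eq:HS3}
(A+ikB)W(k)(A+ikB)^*=(A-ikB)W(-k)(A-ikB)^*.
\end{equation}
Since $JW(k)J=W(-k)$, this is \eqref{eq:UWU}. Both sides of \eqref{eq:HS3} are polynomials in the real variable $k$.

(b) For large real $k$ the matrices $W(\pm k)$ are positive definite. By \eqref{eq:HS3}, $(A+ikB)^*$ and $(A-ikB)^*$ have the same kernel. This kernel is $\Ker A^*\cap\Ker B^*=\{0\}$, so $A,B$ are regular. As the $w_j$ have a common degree $2m$, the matrix $k^{-2m}W(k)$ has a positive definite limit. By \eqref{eq:UWU} the rational function $U$ is bounded at infinity.

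(c) Let the maximal degree $2m$ be attained exactly on $\cJ\subset\cI$. The coefficient $\cW_m$ acts endpoint by endpoint. It is triangular and invertible on $\cK_\cJ^2$, and it vanishes at the other endpoints, where the degrees are at most $2m-2$. The $2\times2$ blocks of $\cW(k^2)$ have the determinants $w_j(k)w_j(-k)$. So for large $\lambda_0$ the operator $\cW(\lambda_0)$ is invertible, and it maps $\cM_{ad}$ onto $\cM$. Thus $Y=\cW_m\cW(\lambda_0)^{-1}$ leaves $\cM$ invariant. It is the direct sum of an invertible operator on $\cK_\cJ^2$ and zero. The coordinate projection $P_\cJ$ onto $\cK_\cJ^2$ is therefore a polynomial in $Y$, and it leaves $\cM$ invariant. Multiplying $w_j$ by $\xi^2$ for $j\notin\cJ$ replaces $\cW(\lambda)$ by $(P_\cJ+\lambda(\one-P_\cJ))\cW(\lambda)$, which still maps $\cM_{ad}$ into $\cM$. One repeats this until all degrees agree.
\end{proof}

\begin{example}[Complex $\delta$-interaction]
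Consider local boundary conditions such that, at some vertex of degree at least three, $\psi$ is continuous and the inward derivatives add up to $\gamma\psi$. For the adjoint, $\gamma$ is replaced by $\overline\gamma$. Suppose there is a hidden symmetry. Apply $\cW(\lambda)$ to the vectors $(0,y)\in\cM_{ad}$ supported at this vertex, where $\sum_py_p=0$. Then $\sh y$ must be constant on the vertex, which forces $\sh=0$ there. The remaining vectors show that $\sg$ is scalar there and that $\gamma=\overline\gamma$. So a non-real $\gamma$ cannot be compensated by any choice of conditions at the other vertices.
\end{example}

\subsection{Matrices with unimodular spectrum}
The following standard fact is used several times.

\begin{lemma}\label{lem:disc}
Let $b\in(0,\infty)^r$, and let $P$ be a polynomial on $\IC^r$ with $P(0)\ne0$. If $P(\omega e^{-yb})\ne0$ for all $\omega\in\IT^r$ and $y>0$, then $P$ has no zero in $\ID^r$.
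\end{lemma}
\begin{proof}
Let $y_0$ be the infimum of those $y>0$ for which the polydisc $\{|z_j|\le e^{-yb_j}\}$ contains no zero. If $y_0>0$, then the polydisc for $y_0$ contains a zero. But for $y\in(y_0,y_0+1)$ the maximum of $|1/P|$ over the polydisc is attained on the torus $\{\omega e^{-yb}\}$, and so it is bounded independently of $y$. This is a contradiction.
\end{proof}

Part (a) of the next proposition is stated by Schlecht and Habets \cite{SH} for lossless delay networks, with an invertible diagonal $W$. After a Cayley transform it is Al Ahmadieh's description of real stable matrices \cite{AA}, which builds on \cite{AV}. A short direct proof is included.

\begin{proposition}[Rigidity]\label{prop:rigid}
Let $U$ be a square matrix with $\sigma(UZ)\subset\IT$ for all $Z\in\cD$.
\begin{enumerate}[(a)]
\item If $U$ is completely reducible, then $UWU^*=W$ for some positive definite diagonal $W$.
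\item Suppose that for each $Z\in\cD$ there is a matrix function $N$, holomorphic near $0$, such that $N(0)=\one-UZ$, $\norm{N(iy)^{-1}}=O(1/y)$ as $y\downarrow0$, and $N_{pq}\equiv0$ whenever $p\ne q$ and $U_{pq}=0$. Then $U$ is completely reducible.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) One may assume that $U$ is irreducible. For diagonal $Z$ near zero, the entry $(p,q)$ of $(\one-UZ)^{-1}$ is a sum over the walks from $p$ to $q$ in the directed graph of $U$. For $p\neq q$, a shortest walk contributes a monomial in the entries of $Z$ which no other walk produces. So none of these rational functions vanishes identically. Hence there is $Z_0\in\cD$ such that, with $V=UZ_0$, the matrix
\[
G=i(\one-V)^{-1}(\one+V)=2i(\one-V)^{-1}-i\one
\]
exists and all its off-diagonal entries are non-zero.

Say that a matrix $G$ has property (S) if $\det(G+Y)\neq0$ for each diagonal $Y$ whose entries lie all in the open upper, or all in the open lower half-plane. Let $\zeta$ be diagonal with entries in $\ID$. By Lemma~\ref{lem:disc}, both $\one-V\zeta$ and $\one-V^{-1}\zeta$ are invertible. For $Y=i(\one+\zeta)(\one-\zeta)^{-1}$ one has
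\[
G+Y=2i(\one-V)^{-1}(\one-V\zeta)(\one-\zeta)^{-1},\qquad G-Y=2i(\one-V)^{-1}(V-\zeta)(\one-\zeta)^{-1},
\]
so $G$ has property (S). Letting entries of $Y$ tend to $\pm i\infty$ and using Hurwitz's theorem, one sees that (S) passes to principal submatrices. For size one it gives $G_{pp}\in\IR$. For size two it gives $G_{pq}G_{qp}\ge0$, because the products of two numbers in the upper half-plane fill $\IC\setminus[0,\infty)$. Thus $G_{pq}G_{qp}>0$ for $p\ne q$.

Now let $1,p,q$ be distinct and $t\in\IR\setminus\{0\}$. In the corresponding $3\times3$ submatrix let $Y_{11}$ tend to $1/t-G_{11}$. By Hurwitz's theorem the Schur complement $(G_{rs}-tG_{r1}G_{1s})_{r,s\in\{p,q\}}$ has property (S). Hence
\[
(G_{pq}-tG_{p1}G_{1q})(G_{qp}-tG_{q1}G_{1p})\ge0\qquad\text{for all real }t.
\]
The two roots of a non-negative quadratic polynomial are complex conjugates of each other. Therefore $G_{pq}/(G_{p1}G_{1q})$ is the conjugate of $G_{qp}/(G_{q1}G_{1p})$. Put $W_1=1$ and $W_p=G_{p1}/\overline{G_{1p}}>0$ for $p\neq1$. The relations just found say that $G_{pq}W_q=W_p\overline{G_{qp}}$ for all $p,q$, that is, $GW=WG^*$. As $V=(G+i)^{-1}(G-i)$, this gives $VWV^*=W$, and so $UWU^*=W$.

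(b) Bring $U$ to block triangular form with irreducible diagonal blocks $U_l$. Then $N$ is block triangular as well, with diagonal blocks $N_l$. Since $N^{-1}$ has at most a simple pole at $0$, the Smith normal form shows that $\det N$ vanishes there exactly to the order $\dim\Ker N(0)$. Each $\det N_l$ vanishes at least to the order $\dim\Ker N_l(0)$. Thus
\[
\dim\Ker(\one-UZ)\ge\sum_l\dim\Ker(\one-U_lZ_l).
\]
By (a) the matrices $U_lZ_l$ are diagonalizable, so the right-hand side is the algebraic multiplicity of the eigenvalue $1$ of $UZ$. Replacing $Z$ by its unimodular multiples, one finds that every $UZ$ is diagonalizable.

Let $U=\left[\begin{smallmatrix}U'&C\\0&U''\end{smallmatrix}\right]$ with respect to an invariant coordinate subspace. Then $U'$ and $U''$ are diagonalizable. For $\nu\in\sigma(U')$ and $\mu\in\sigma(U'')$ take $Z=\overline\nu\one\oplus\overline\mu\one$. Semisimplicity of the eigenvalue $1$ of $UZ$ gives $C\Ker(U''-\mu)\subset\Ran(U'-\nu)$. The intersection of these ranges over all $\nu$ is trivial, and the kernels span the whole space. So $C=0$.
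\end{proof}

\begin{lemma}[Construction of the weights]\label{lem:weights}
Let $A,B$ be regular, $U(\cdot)$ completely reducible, and $R\ge0$. Suppose that $\sigma(U(k)Z)\subset\IT$ for all $Z\in\cD$ and all but finitely many real $k$ with $|k|>R$. Then there is a hidden symmetry with $w_j(k)\ge0$ for all real $k$ with $|k|\ge R$.
\end{lemma}
\begin{proof}
For all but finitely many of these $k$, Proposition~\ref{prop:rigid}(a) gives a positive diagonal solution $W(k)$ of \eqref{eq:UWU}. Normalize one fixed entry in each irreducible block to $1$. From $UW=W(U^{-1})^*$ one obtains
\begin{equation}\label{eq:ratio}
\frac{W_q(k)}{W_p(k)}=\frac{\overline{(U(k)^{-1})_{qp}}}{U_{pq}(k)}\qquad\text{whenever }U_{pq}\not\equiv0 .
\end{equation}
The right-hand side is a rational function of the real variable $k$. Following a fixed spanning tree in each block, one sees that $W$ is the restriction of a real rational function.

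By \eqref{eq:refl}, $JW(-k)J$ solves \eqref{eq:UWU} too. The sum $W(k)+JW(-k)J$ has the form $\diag(w(k),w(-k))$. Multiply it by $q(k)^2q(-k)^2$, where $q$ is a real common denominator. This yields polynomials $w_j\not\equiv0$ which balance $A,B$ and are non-negative for $|k|\ge R$. In particular they have even degrees and positive leading coefficients, and Lemma~\ref{lem:basic}(c) applies.
\end{proof}

Formula \eqref{eq:ratio} also shows that a hidden symmetry, if there is one, can be read off from the entries of $\fS$.

\section{Real spectrum}\label{sec:real}

\begin{theorem}[Characterization of real spectra]\label{thm:real}
For regular boundary conditions the following statements are equivalent.
\begin{enumerate}[(a)]
\item The set $\bigcup_\phi\sigma(H_{\au,\phi})\setminus\IR$ is bounded for a non-meagre set of lengths $\au$.
\item This set is bounded for every $\au$.
\item Every irreducible component of $A,B$ has a hidden symmetry.
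\end{enumerate}
\end{theorem}

On a tree with local boundary conditions one thus has a dichotomy. Either there are only finitely many non-real eigenvalues whatever the lengths are, or there are infinitely many for a residual set of lengths. For non-negative spectra no exceptional eigenvalues are needed.

\begin{theorem}[Non-negative spectrum in every geometry]\label{thm:pos}
Let $A,B$ be regular. Then $\sigma(H_{\au,\phi})\subset[0,\infty)$ for all $\au$ and $\phi$ if and only if $\det(A+ikB)\ne0$ for $\Im k>0$ and every irreducible component has a hidden symmetry with $w_j\ge0$ on $\IR$.
\end{theorem}

Both theorems are proved in Subsection~\ref{sub:proofreal}.

\subsection{Freezing the energy}
In the secular equation \eqref{eq:sec} the variable $k$ enters both $U(k)$ and the phases $e^{ik\au}$. The next result separates these two roles. It holds for any compact set of fluxes, in particular for $\cF=\{0\}$.

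\begin{proposition}[Zero--one law]\label{prop:freeze}
Let $A,B$ be regular and let $\cF\subset[0,2\pi]^n$ be compact and non-empty. The following statements are equivalent.
\begin{enumerate}[(i)]
\item The set $\bigcup_{\phi\in\cF}\sigma(H_{\au,\phi})\setminus\IR$ is bounded for a non-meagre set of $\au$.
\item There is $R$ such that $\sigma(U(k)Z(z,\phi))\subset\IT$ for all real $k$ with $|k|\ge R$, $z\in\IT^n$ and $\phi\in\cF$.
\item The set in (i) is bounded for every $\au$.
\end{enumerate}
\end{proposition}
\begin{proof}
Write
\[
f(k,z,\phi)=\det\big(\one-U(k)Z(z,\phi)\big)=\sum_{\alpha\in\{0,1,2\}^n}c_\alpha(k,\phi)z^\alpha,\qquad c_0=1 .
\]
Each $c_\alpha\det(A+ikB)$ is a polynomial in $k$ of degree at most $d$ whose coefficients are continuous in $\phi$. Consequently, if $c_\alpha(\cdot,\phi)$ is bounded at infinity for each $\phi\in\cF$, then it converges as $|k|\to\infty$, uniformly in $\phi\in\cF$.

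Clearly (iii) implies (i). Assume (i). For large integers $l$, let $\cA_l$ be the set of $\au$ such that
\begin{equation}\label{eq:nozero}
f(k,e^{ik\au},\phi)\ne0\qquad\text{for }\ \Im k>0,\quad|\Re k|>l,\quad\phi\in\cF.
\end{equation}
This function tends to $1$ on vertical lines as $\Im k\to\infty$, so $\cA_l$ is closed by Hurwitz's theorem. By (i) and \eqref{eq:sec}, some $\cA_l$ contains an open cube $O$. Choose $m_0,m_1>0$ with $m_0\le a_j\le m_1$ on $O$.

\emph{Step 1: a zero-free region at high energy.} Fix $\phi\in\cF$ and $\au\in O$ with rationally independent entries. Let $\deg c_\alpha$ be the order of growth of $c_\alpha(\cdot,\phi)$ at infinity, and put
\[
\gamma=\max\Big\{0,\ \max_{\alpha\ne0}\frac{\deg c_\alpha}{\alpha\cdot\au}\Big\}.
\]
Given $\omega\in\IT^n$, Kronecker's theorem provides $x_\nu\to+\infty$ with $e^{ix_\nu\au}\to\omega$. For $k=x_\nu+i\gamma\log x_\nu+\tau$ one has, locally uniformly in $\tau\in\IC$,
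\[
f(k,e^{ik\au},\phi)\to P(\omega e^{i\tau\au}),\qquad P(z)=\sum_\alpha z^\alpha\lim_{x\to+\infty}x^{-\gamma\,\alpha\cdot\au}c_\alpha(x,\phi),\qquad P(0)=1.
\]
If $\gamma>0$, then $P$ is not constant. The limit is then an exponential sum in $\tau$ with at least two distinct frequencies, and it has a zero by Hadamard's factorization theorem. Hurwitz's theorem then contradicts \eqref{eq:nozero}.

So $\gamma=0$, all $c_\alpha(\cdot,\phi)$ are bounded at infinity, and $P=f(\infty,\cdot,\phi)$. By \eqref{eq:nozero} and Hurwitz's theorem, $P(\omega e^{i\tau\au})\neq0$ for $\Im\tau>0$. By Lemma~\ref{lem:disc}, $P$ has no zero in $\ID^n$. Using the uniform convergence and the compactness of $\cF$, one finds for every $\eta>0$ a number $R_\eta$ such that
\begin{equation}\label{eq:coarse}
f(k,z,\phi)\ne0\qquad\text{for }\ |k|\ge R_\eta,\quad\max_j|z_j|\le e^{-\eta},\quad\phi\in\cF .
\end{equation}

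\emph{Step 2: analytic discs.} Put $\varepsilon=1/(2m_1)$ and $\eta=\varepsilon m_0/2<1$. Let $x$ be real with $|x|$ large, let $\omega\in\IT^n$ and $\phi\in\cF$. All lower bounds on $|x|$ below are independent of $\omega$ and $\phi$. Choose $b\in\IR^n$ whose coordinates are within $\pi/|x|$ of those of the centre of $O$, such that $e^{ixb}=\omega$. For $s\in(0,1]$ and $\zeta$ in the half-disc $\{|\zeta|\le1,\ \Im\zeta\ge0\}$ define
\[
k(\zeta)=x+i\varepsilon(\zeta^2+s^2),\qquad a_j(\zeta)=b_j+\zeta/x,\qquad F_s(\zeta)=f\big(k(\zeta),e^{ik(\zeta)\au(\zeta)},\phi\big).
\]
This is holomorphic in $\zeta$ and jointly continuous in $(s,\zeta)$. If $\zeta$ is real, then $\au(\zeta)\in O$, $\Re k(\zeta)=x$ and $\Im k(\zeta)>0$. So $F_s(\zeta)\ne0$ by \eqref{eq:nozero}. For general $\zeta$, use $\Re\zeta^2=|\zeta|^2-2(\Im\zeta)^2$ and $2\varepsilon b_j\le1$ to obtain
\[
\Im\big(k(\zeta)a_j(\zeta)\big)\ge\Im\zeta+\varepsilon b_j(\Re\zeta^2+s^2)-\frac{2\varepsilon}{|x|}\ge\varepsilon m_0(|\zeta|^2+s^2)-\frac{2\varepsilon}{|x|}.
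\]
This is at least $\eta$ if $|\zeta|=1$ or $s=1$, and then $F_s(\zeta)\ne0$ by \eqref{eq:coarse}. Thus no $F_s$ vanishes on the boundary of the half-disc, and $F_1$ has no zeros at all. By the argument principle no $F_s$ has a zero.

At $\zeta=is$ one has $k(\zeta)=x$, and therefore $f(x,e^{-s}\omega,\phi)\ne0$ for $0<s\le1$. For $s\ge1$ the same follows from \eqref{eq:coarse}. As $\omega$ is arbitrary and $Z(tz,\phi)=tZ(z,\phi)$, the matrix $U(x)Z(z,\phi)$ has spectral radius at most $1$ for all $z\in\IT^n$. This holds for both signs of $x$. By \eqref{eq:refl} the inverse of this matrix is similar to $U(-x)Z(\overline z,\phi)$. So (ii) follows.

\emph{Step 3: (ii) implies (iii).} By (ii), $|f(k,z,\phi)|\le2^d$ for large real $k$ and $z\in\IT^n$. Hence the $c_\alpha$ are bounded on a set $\{|k|\ge R'\}\times\cF$, where $R'\ge R$ is so large that $U$ has no poles there. Let $r(k,z)$ be the spectral radius of $U(k)Z(z,\phi)$. It is bounded for $|k|\ge R'$, $z\in\IT^n$ and $\phi\in\cF$. By Vesentini's theorem \cite{Ves}, $\log r$ is subharmonic in each variable. For $z\in\IT^n$ it vanishes when $k$ is real. Comparison with a harmonic function on $\{|k|>R',\ \Im k>0\}$ gives
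\[
\log r(k,z)\le C\arg\frac{k-R'}{k+R'}\le C'\,\frac{\Im k}{|k|^2}\qquad\text{for }|k|\ge2R',\ \Im k>0 .
\]
By the maximum principle this extends to $z\in\overline\ID^n$. By homogeneity,
\[
\log r(k,e^{ik\au})\le\big(C'|k|^{-2}-a_{\min}\big)\Im k<0
\]
for $\Im k>0$ and large $|k|$, uniformly in $\phi\in\cF$. Now (iii) follows from \eqref{eq:sec}.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:real} and \ref{thm:pos}}\label{sub:proofreal}
\begin{proof}[Proof of Theorem~\ref{thm:real}]
By Proposition~\ref{prop:freeze} with $\cF=[0,2\pi]^n$, each of (a) and (b) is equivalent to
\begin{equation}\label{eq:unimod}
\sigma(U(k)Z)\subset\IT\qquad\text{for all }Z\in\cD\text{ and all real }k\text{ of large modulus}.
\end{equation}
Because of the block triangular form, \eqref{eq:unimod} holds if and only if it holds for each irreducible component. For such a component, \eqref{eq:unimod} implies a hidden symmetry by Lemmas~\ref{lem:irr} and \ref{lem:weights}. Conversely, by \eqref{eq:UWU} a hidden symmetry makes $W(k)^{-1/2}U(k)ZW(k)^{1/2}$ unitary for large real $k$.
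\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let all spectra be non-negative. Then
\[
\det\big(A+ikB+(A-ikB)JZ(e^{ik\au},\phi)\big)\ne0\qquad\text{for }\Im k>0.
\]
Letting all lengths tend to infinity, Hurwitz's theorem gives $\det(A+ikB)\neq0$ for $\Im k>0$. Next let $x\ne0$ be real and generic, and let $\omega\in\IT^n$. For $t\to\infty$ choose lengths $a_j=t+O(1)$ with $e^{ix\au}=\omega$. Then
\[
\det N_{\au,\phi}(x+\tau/t)\to\det\big(\one-e^{i\tau}U(x)Z(\omega,\phi)\big)
\]
locally uniformly in $\tau$, so the limit has no zero with $\Im\tau>0$. Hence $U(x)Z$ has spectral radius at most $1$ for all $Z\in\cD$. The same holds for $-x$, and by \eqref{eq:refl} the spectrum lies in $\IT$. Lemmas~\ref{lem:irr} and \ref{lem:weights} with $R=0$ now apply to each component.

For the converse, $\det N_{\au,\phi}$ is the product of the determinants of the components. So one may assume that $A,B$ themselves have a non-negative hidden symmetry. Factorize $W(k)=p(k)p(k)^*$ on $\IR$, where $p$ is a diagonal matrix polynomial which is invertible for $\Im k>0$. The rational function $p^{-1}Up$ is holomorphic for $\Im k>0$ and unitary on $\IR$. It is therefore contractive for $\Im k>0$, and
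\begin{equation}\label{eq:contr}
\norm{p(k)^{-1}U(k)p(k)}\le1,\qquad\norm{p(k)^{-1}N_{\au,\phi}(k)^{-1}p(k)}\le\big(1-e^{-a_{\min}\Im k}\big)^{-1}.
\end{equation}
By \eqref{eq:sec} there is no spectrum outside $[0,\infty)$.
\end{proof}

\section{Similarity to self-adjoint operators}\label{sec:sim}

An operator $H$ is called \emph{essentially quasi-self-adjoint}, with constant $C$, if $XHX^{-1}=M\oplus H_{sa}$. Here the sum is orthogonal, $H_{sa}$ is self-adjoint, $M$ acts in a space of finite dimension, and $\norm X,\norm{X^{-1}},\norm M\le C$. A family has this property \emph{uniformly} if one constant serves for all its members. Such an operator generates a $C_0$-group $e^{-itH}$, and if its resolvent is compact, then it has a Riesz basis of root vectors. It is quasi-self-adjoint exactly when the finitely many eigenvalues of $M$ are real and semisimple.

\begin{theorem}[Characterization of quasi-self-adjointness]\label{thm:sim}
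For arbitrary boundary conditions of maximal rank the following statements are equivalent.
\begin{enumerate}[(a)]
\item For a non-meagre set of lengths $\au$, the family $(H_{\au,\phi})_\phi$ is uniformly essentially quasi-self-adjoint.
\item This holds for every $\au$.
\item The boundary conditions have a hidden symmetry $w$.
\end{enumerate}
In this case let $2m$ be the degree of $w$, let $H=H_{\au,\phi}$, and let $\mu>0$ be large. Then
\begin{equation}\label{eq:metric}
\Theta=\tfrac12(\Theta_0+\Theta_0^*),\qquad\Theta_0=w(D)(H^*+\mu)^{-m},
\end{equation}
is bounded, and $\Theta H^*\subset H\Theta$. On a spectral subspace of $H^*$ of finite codimension, $\langle\Theta\cdot,\cdot\rangle$ is an equivalent scalar product in which $H^*$ is self-adjoint.
\end{theorem}

The proof is given in Subsection~\ref{sub:proofsim}. Together with Theorem~\ref{thm:real} and Lemma~\ref{lem:tree} one obtains the following consequences.

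\begin{corollary}[Reality implies similarity]\label{cor:reality}
Let $A,B$ be regular and irreducible. Suppose that $\sigma(H_{\au,\phi})\subset\IR$ for all $\phi$ and all $\au$ in a non-empty open set. Then $A,B$ are quasi-sectorial, and $H_{\au,\phi}$ is essentially quasi-self-adjoint for all $\au$ and $\phi$.
\end{corollary}

\begin{corollary}[Trees]\label{cor:tree}
Let $\cG$ be a tree with local boundary conditions. If these have a hidden symmetry, then $-\Delta(A,B)$ is essentially quasi-self-adjoint for all lengths. Otherwise this is the case only for a meagre set of lengths.
\end{corollary}

Irreducibility is needed in Corollary~\ref{cor:reality}. Take two edges with $\psi_2'(0)=\psi_1(0)$ and Neumann conditions at the other three endpoints. Both components are self-adjoint, and the spectrum is always real. But $U(\cdot)$ is not completely reducible, so \eqref{eq:UWU} has no positive solution.

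\begin{corollary}[Similarity in every geometry]\label{cor:all}
Suppose that there is a hidden symmetry with $w_j>0$ on $\IR$, and that $\det(A+ikB)\neq0$ for $\Im k>0$. Then every $H_{\au,\phi}$ is similar to a non-negative self-adjoint operator.
\end{corollary}
\begin{proof}
In \eqref{eq:contr}, both $p$ and $p^{-1}$ are now bounded on bounded subsets of $\{\Im k>0\}$. On such sets $\norm{\fS(k)}\le C$ and $\norm{N_{\au,\phi}(k)^{-1}}\le C/\Im k$. By \cite[Subsection 4.4]{Hus}, the Green's function is $\frac i{2k}e^{ik|x-y|}$ on each edge, plus $\frac i{2k}$ times a bilinear expression in locally bounded exponentials with the matrix $E_\phi^{-1}N_{\au,\phi}(k)^{-1}\fS(k)E_\phi$. So $\norm{(H_{\au,\phi}-k^2)^{-1}}\le C/(|k|\Im k)$ on these sets. All poles of the resolvent, including a possible one at zero, are therefore non-negative and simple, and Theorem~\ref{thm:sim} applies.
\end{proof}

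\subsection{Geometry of a graph and hidden symmetries}
\begin{example}[$\mathcal{PT}$-symmetric Robin conditions on any graph]
Let $\epsilon=\diag(1,-1)$ in $\cK=\IC^n\oplus\IC^n$, and let $Y=Y^*$ satisfy $Y\epsilon=-\epsilon Y$. For $\beta\in\IR$ and $\gamma>0$ consider
\[
\underline\psi'=L\underline\psi,\qquad L=\gamma e^Y+i\beta\epsilon .
\]
These conditions are local if $Y$ only couples endpoints at the same vertex. One has $L-L^*=2i\beta\epsilon$ and $L\epsilon L^*=(\beta^2+\gamma^2)\epsilon$. So \eqref{eq:HS2} holds for $A=-L$, $B=\one$ and
\[
w_j(\xi)=(\xi+\beta)^2+\gamma^2 .
\]
Since $L+L^*>0$, Corollary~\ref{cor:all} shows that the Laplacian is quasi-self-adjoint for all lengths and fluxes. For $\beta\ne0$ there is no hidden symmetry of degree zero, because the diagonal of $L$ is not real. A single edge with $Y=0$ is the $\mathcal{PT}$-symmetric Robin model of \cite{KSZ}, and in the limit $\gamma=0$ one obtains the model of \cite{KBZ}.
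\end{example}

\begin{example}[Fluxes are needed on cycles]\label{ex:cycle}
Let $\cG$ contain a cycle, and identify this cycle with $[0,\ell]$. At its base point impose
\[
\psi(0)=2\psi(\ell),\qquad\psi'(0)=0.
\]
At its other vertices require $\psi$ and $\psi'$ to be continuous, and give all remaining edges Dirichlet conditions. These conditions are local and regular. The eigenfunctions on the cycle are $\cos kx$ with $k\ell\in\pm\pi/3+2\pi\IZ$. The exponentials $e^{ikx}$ for these two shifted lattices form a Riesz basis of $L^2(-\ell,\ell)$, so the cosines with $k>0$ form a Riesz basis of $L^2(0,\ell)$. Thus $H_{\au,0}$ is quasi-self-adjoint for all lengths.

With flux $\pi/2$ through the cycle, the eigenvalue equation becomes $2\cos k\ell=\pm i$, and the imaginary parts of the eigenvalues $k^2$ are unbounded. Hence on no graph with a cycle can the fluxes be omitted from Theorems~\ref{thm:real}, \ref{thm:pos}, \ref{thm:sim} or \ref{thm:group}.
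\end{example}

\subsection{Resolvent estimates and Cayley transforms}
\begin{lemma}\label{lem:test}
Fix $\au$, and write $k=x+iy$.
\begin{enumerate}[(a)]
\item Suppose there is $C_0$ such that, for each $y>0$, one has $\norm{(H_{\au,0}-k^2)^{-1}}\le C_0/(xy)$ for all sufficiently large $x$. Then $A,B$ are quasi-sectorial.
\item Let $A,B$ be regular and $y_0>0$. There is $C$ such that for all $\phi$, $x\ge C$ and $0<y\le y_0$ with $k^2\notin\sigma(H_{\au,\phi})$,
\[
\norm{N_{\au,\phi}(k)^{-1}}\le C\big(1+x\norm{(H_{\au,\phi}-k^2)^{-1}}\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta=a_{\min}/2$, and let $\chi$ be a smooth function on $[0,\infty)$ which equals $1$ on $[0,\delta/2]$ and is supported in $[0,\delta)$. For $u,v\in\cK$, let $\Xi(u,v)$ be the function which equals $\chi(s)(u_pe^{iks}+v_pe^{-iks})$ at distance $s<\delta$ from the endpoint $p$, and which vanishes elsewhere. Then $[\Xi(u,v)]=(u+v,ik(u-v))$. For $x\ge\max\{1,y\}$ one has
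\begin{equation}\label{eq:Xi}
\norm{(D^2-k^2)\Xi(u,v)}\le Cx\big(e^{-\delta y/2}|u|+e^{\delta y}|v|\big),
\end{equation}
where $C$ depends only on $\au$ and $\chi$.

(a) If $(A+ikB)u+(A-ikB)v=0$, then $\Xi(u,v)\in\Dom(H_{\au,0})$. For $y\ge1$ and large $x$ it follows that
\[
cy^{-1/2}|u|-Ce^{\delta y}|v|\le\norm{\Xi(u,v)}\le CC_0y^{-1}\big(e^{-\delta y/2}|u|+e^{\delta y}|v|\big).
\]
For a sufficiently large fixed $y$ this gives $|u|\le C'|v|$ for all large $x$. So $A+ikB$ is invertible and $\fS$ is bounded on a horizontal half-line. Being rational, $\fS$ is bounded at infinity.

(b) First let $\phi=0$, so that $N:=N_{\au,0}(k)=\one-\fS(k)T$. The function $\psi=\Psi_ku-\Xi(Nu,0)$ has the same boundary data as $\Xi(\fS(k)Tu,Tu)$, and hence it lies in $\Dom(H_{\au,0})$. By \eqref{eq:Xi}, $\norm{(H_{\au,0}-k^2)\psi}\le Cx|Nu|$. For large $x$ the two exponentials on each edge are almost orthogonal, so $\norm\psi\ge c|u|-C|Nu|$. This proves the estimate. The constants do not change when $A,B$ are replaced by $AE_\phi,BE_\phi$, which turns $N$ into $E_\phi^{-1}N_{\au,\phi}(k)E_\phi$.
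\end{proof}

\subsection{Proof of Theorem~\ref{thm:sim}}\label{sub:proofsim}
Clearly (b) implies (a).

\emph{(a) implies (c).} For each $\au$ in the non-meagre set there is $C$ such that
\[
\norm{(H_{\au,\phi}-\lambda)^{-1}}\le C/|\Im\lambda|\qquad\text{for all }\phi\text{ and all non-real }\lambda\text{ with }|\lambda|\ge C .
\]
By Lemma~\ref{lem:test}(a) the boundary conditions are quasi-sectorial, and Proposition~\ref{prop:freeze} gives \eqref{eq:unimod}. By Lemma~\ref{lem:test}(b), each such $\au$ belongs, for some large integer $l$, to the closed set
\[
\big\{\au:\ y|u|\le l\,|N_{\au,\phi}(x+iy)u|\ \text{ for all }u\in\cK,\ \phi,\ x\ge l,\ 0<y\le1\big\}.
\]
So one of these sets contains an open cube $O$. Fix a large generic $x>0$. Every $Z\in\cD$ equals $Z(e^{ix\au},\phi)$ for some $\au\in O$ and some $\phi$. The function $N(t)=N_{\au,\phi}(x+t)$ then satisfies the assumptions of Proposition~\ref{prop:rigid}(b) for the matrix $U(x)$. Therefore $U(\cdot)$ is completely reducible, and Lemma~\ref{lem:weights} yields a hidden symmetry.

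\emph{(c) implies (b).} Fix $\au$. By Lemma~\ref{lem:basic}(b), $\fS$ is bounded at infinity. By \eqref{eq:sec} there is therefore $\mu>0$ such that $-\mu\notin\sigma(H_{\au,\phi})$ for all $\phi$. Put $H=H_{\au,\phi}$ and $Q=(H^*+\mu)^{-1}$. The operator $Q$ is the Dirichlet resolvent plus a finite rank operator with values in the solutions of $\psi''=\mu\psi$, and the latter depends continuously on $\phi$. So $Q$ is bounded from $H^s$ to $H^{s+2}$ for all integers $s\ge0$, and it is norm continuous in $\phi$. Hence $\Theta_0=w(D)Q^m$ is bounded in $L^2$ and norm continuous in $\phi$.

Let $c$ be the operator of multiplication by the leading coefficients $c_j>0$ of the $w_j$. As $w_j(\xi)-c_j(\xi^2+\mu)^m$ has degree less than $2m$, the operators $\Theta_0-c$ and $\Theta-c$ are compact.

For $f\in L^2$ let $\psi=Q^{m+1}f$. Then $D^{2l}\psi\in\Dom(H^*)$ for $0\le l\le m$. By \eqref{eq:trace} and Lemma~\ref{lem:basic}(a), applied to $AE_\phi,BE_\phi$, one has $w(D)\psi\in\Dom(H)$. Moreover $(H+\mu)w(D)\psi=w(D)Q^mf$. Thus $\Theta_0Q=Q^*\Theta_0$. Adding the adjoint equation gives
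\begin{equation}\label{eq:inter}
\Theta Q=Q^*\Theta ,
\end{equation}
which is $\Theta H^*\subset H\Theta$. So $Q$ is symmetric with respect to the Hermitian form $\{f,g\}=\langle\Theta f,g\rangle$.

The operator $Q$ is compact and injective. For $r>0$ such that $\sigma(Q)$ does not meet the circle $|z|=r$, let $P_r$ be the Riesz projection of $Q$ for the disc $|z|<r$. Put $X_r=\Ran P_r$ and $Y_r=\Ker P_r$. By \eqref{eq:inter}, $\Theta P_r=P_r^*\Theta$. So $X_r$ and the finite-dimensional space $Y_r$ are orthogonal with respect to the form. Since $Q$ is injective, any $Q$-invariant subspace of finite dimension lies in $Y_r$ for all small $r$. This applies to $\Ker\Theta$, and so the form is non-degenerate on $X_r$ for all small $r$. Its Gram operator on $X_r$ is a compact perturbation of a uniformly positive operator, and hence it is invertible. Thus $X_r$ is a Pontryagin space with a finite number $\kappa$ of negative squares.

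By Pontryagin's theorem \cite[Chapter IX]{Bog}, a bounded self-adjoint operator in such a space has a non-positive invariant subspace $Y$ of dimension $\kappa$. Apply this to $Q$, and choose $r'<r$ with $Y\subset Y_{r'}$. If some $f\in X_{r'}$ had $\{f,f\}<0$, then $Y+\IC f$ would be a non-positive subspace of $X_r$ of dimension $\kappa+1$, which is impossible. So the form is non-negative on $X_{r'}$. As its Gram operator there is invertible, it is uniformly positive. It follows that
\[
\{P_{r'}f,P_{r'}g\}+\langle(\one-P_{r'})f,(\one-P_{r'})g\rangle
\]
is an equivalent scalar product on $L^2$. In it, $H^*$ is the orthogonal sum of a self-adjoint operator in $X_{r'}$ and an operator in the finite-dimensional space $Y_{r'}$.

For nearby $\phi$ the same $r'$ can be used, because $Q$, $P_{r'}$ and $\Theta$ are norm continuous in $\phi$. The equivalence constants and the norm of $H^*$ on $Y_{r'}$ then stay bounded. Compactness of $[0,2\pi]^n$ gives a uniform constant for the family of adjoints, and taking adjoints once more gives (b). The assertions on \eqref{eq:metric} have been proved along the way.\qed

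\section{Generation of \texorpdfstring{$C_0$}{C0}-groups}\label{sec:group}

For the Schr\"odinger equation $i\partial_t\psi=H_{\au,\phi}\psi$ only the principal part of the boundary conditions matters, and one length vector suffices to detect the symmetry.

\begin{theorem}[Characterization of generators of $C_0$-groups]\label{thm:group}
Let $\au^0$ have rationally independent entries. For arbitrary boundary conditions of maximal rank the following statements are equivalent.
\begin{enumerate}[(a)]
\item The operator $-iH_{\au^0,\phi}$ generates a $C_0$-semigroup for every $\phi$.
\item The operator $-iH_{\au,\phi}$ generates a $C_0$-group for all $\au$ and $\phi$.
\item There are constants $c_j>0$ such that, in terms of the functions $\psi_j/c_j$, the boundary conditions are equivalent to \eqref{eq:qs} with an \emph{orthogonal} projection $\Pi$ and an arbitrary $L=\Pi L\Pi$.
\end{enumerate}
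\end{theorem}

The boundary conditions in (c) are those which come from a sectorial form in a weighted $L^2$-space, cf.\ \cite{Hus14}. The heat and wave equations, in contrast, are well-posed for every projection $\Pi$ by \cite[Theorem 4.1]{Hus}. If $L=0$, then (c) is self-adjointness in a weighted space. So on a tree with rationally independent lengths, local scale invariant boundary conditions are quasi-self-adjoint only for this obvious reason.

\begin{example}[$\mathcal{PT}$-symmetric point interaction]\label{ex:PT}
For \eqref{eq:PT}, the range and the kernel of $\Pi$ at the central vertex are spanned by $(e^{i\tau},1)$ and $(-e^{-i\tau},1)$. No positive weights make these vectors orthogonal, because $e^{2i\tau}\notin\IR$. By Lemma~\ref{lem:tree}, the Schr\"odinger equation is ill-posed whenever $a_1/a_2$ is irrational.
\end{example}

\subsection{Proof of Theorem~\ref{thm:group}}
Clearly (b) implies (a).

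\emph{(a) implies (c).} Write $\au=\au^0$. For each $\phi$ there are $C,\omega_0$ such that $\norm{(H_{\au,\phi}-\lambda)^{-1}}\le C/(\Im\lambda-\omega_0)$ for $\Im\lambda>\omega_0$. By Lemma~\ref{lem:test}(a) the boundary conditions are quasi-sectorial. Put $U_\infty=\fS(\infty)J$. By Lemma~\ref{lem:test}(b), for every $y_0$ there is $C_{\phi,y_0}$ with
\[
\limsup_{x\to+\infty}\norm{N_{\au,\phi}(x+iy)^{-1}}\le C_{\phi,y_0}/y,\qquad0<y\le y_0 .
\]
Let $x\to+\infty$ along a sequence for which $e^{ix\au}$ tends to a prescribed point of $\IT^n$. As $\phi$ is arbitrary, one finds for every $Z\in\cD$ that
\[
N(t)=\one-U_\infty Z\,\diag(e^{it\au},e^{it\au})
\]
is invertible at $t=iy$ for all $y>0$, and that $\norm{N(iy)^{-1}}=O(1/y)$ as $y\downarrow0$. By Lemma~\ref{lem:disc} in $d$ variables, every $U_\infty Z$ has spectral radius at most $1$. Since $\fS(\infty)^2=\one$, one has $|\det U_\infty|=1$, and so $\sigma(U_\infty Z)\subset\IT$.

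Parts (b) and (a) of Proposition~\ref{prop:rigid} now give a positive diagonal $W$ with $U_\infty WU_\infty^*=W$. By \eqref{eq:refl}, $JWJ$ is a solution too. Write $W+JWJ=K^2$ with $K=\diag(c,c)$ and $c_j>0$. Then $K^{-1}\fS(\infty)K=2K^{-1}\Pi K-\one$ is a unitary involution. So $K^{-1}\Pi K$ is an orthogonal projection, which is (c).

\emph{(c) implies (b).} The weights amount to a similarity, and the fluxes preserve the form of the boundary conditions. So let $H=-\Delta(A,B)$ with \eqref{eq:qs} and $\Pi=\Pi^*$. Then $H$ is associated with the form $\int|\psi'|^2-\langle L\underline\psi,\underline\psi\rangle$ on $\{\psi\in H^1:\underline\psi\in\Ran\Pi\}$. Let $H_0\ge0$ be the self-adjoint operator for $L=0$, with eigenvalues $\lambda_l$ and orthonormal eigenfunctions $\psi_l$.

The vectors $v_l=\underline{\psi_l}$ are uniformly bounded, since $\psi_l$ is edgewise a combination of $e^{\pm i\sqrt{\lambda_l}x}$. The counting function of $H_0$ differs from that of the Dirichlet Laplacian by at most $d$. So the number of $\sqrt{\lambda_l}$ in an interval of unit length is uniformly bounded. For $\lambda=x+iy$ with $|y|\ge1$ this gives
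\begin{equation}\label{eq:sum}
\sum_l\frac1{|\lambda_l-\lambda|}\le C\sum_{\nu=0}^\infty\frac1{\nu^2+|y|}\le C'|y|^{-1/2}.
\end{equation}
With $f_l=\langle f,\psi_l\rangle$ define
\[
\Gamma_\lambda f=\sum_l\frac{f_lv_l}{\lambda_l-\lambda},\qquad Q_\lambda=\sum_l\frac{v_lv_l^*}{\lambda_l-\lambda}.
\]
By \eqref{eq:sum}, $\norm{Q_\lambda}\le C|y|^{-1/2}$ and $\norm{\Gamma_\lambda}^2\le C|y|^{-3/2}$. The residue theorem, Schur's test and \eqref{eq:sum} give
\[
\int_\IR|\Gamma_{x+iy}f|^2\,dx\le C\sum_{l,l'}\frac{|f_l||f_{l'}|}{|\lambda_l-\lambda_{l'}-2iy|}\le C'|y|^{-1/2}\norm f^2 .
\]
Testing $(H-\lambda)\psi=f$ against the $\psi_l$ yields
\[
\psi=(H_0-\lambda)^{-1}f+\Gamma_{\overline\lambda}^*L\underline\psi,\qquad\underline\psi=\Gamma_\lambda f+Q_\lambda L\underline\psi.
\]
Choose $y_0\ge1$ so that $\norm{Q_\lambda L}\le1/2$ for $|y|\ge y_0$. For these $\lambda$ the operator $H-\lambda$ is injective, hence invertible, and
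\[
(H-\lambda)^{-1}=(H_0-\lambda)^{-1}+\Gamma_{\overline\lambda}^*L(\one-Q_\lambda L)^{-1}\Gamma_\lambda .
\]
Therefore
\[
\int_\IR\norm{(H-x-iy)^{-1}f}^2\,dx\le C\big(|y|^{-1}+|y|^{-2}\big)\norm f^2,\qquad|y|\ge y_0 .
\]
The same holds for $H^*$, which belongs to $L^*$.

By the theorem of Gomilko \cite{Gom} and Shi and Feng \cite{SF}, a closed densely defined operator $S$ in a Hilbert space generates a $C_0$-semigroup if its spectrum lies in $\{\Re z\le y_0\}$ and, for all $f$,
\[
\sup_{y>y_0}\,(y-y_0)\int_\IR\big(\norm{(S-y-ix)^{-1}f}^2+\norm{(S^*-y-ix)^{-1}f}^2\big)\,dx<\infty .
\]
This applies to $S=iH$ and to $S=-iH$. So $-iH$ generates a $C_0$-group.\qed

\end{document}
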